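# Efimov oscillations beyond thermal saturation in an ultracold Li-Cs mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two excited Efimov resonances have been observed in the three-body loss of $^6$Li-$^{133}$Cs mixtures, and thermal saturation is generally taken to hide the rest of the series. We show that in the universal zero-range theory the series continues at every temperature. For two bosons resonant with a third atom at scattering length $a<0$, we split the thermal rate constant exactly into an entire function of $1/a$ and a convergent series with temperature-independent, log-periodic coefficients. The leading Efimov term scales as $a^{-2}T^{-3}$, and we prove that its oscillation is nonzero for every finite inelasticity parameter $\eta>0$. The curvature of the loss spectrum therefore oscillates infinitely often, with undiminished amplitude, on approach to the Feshbach pole. A finite Cs-Cs scattering length is included through the standard matching approximation.

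## I. Introduction

Three particles with resonant interactions support a geometric series of bound states [1,2]. In an ultracold gas, each of them enhances three-body recombination at the scattering length $a_-^{(n)}=\lambda^n a_-^{(0)}$ where it meets the three-atom threshold. The small factor $\lambda\approx4.9$ of the Li-Cs-Cs system has made consecutive resonances accessible [3]. Ulmanis *et al.* [4] resolved the second excited one by cooling from 450 nK to 120 nK, and described both excited resonances with the finite-temperature zero-range theory of Petrov and Werner [5]. Later experiments and calculations added positive Cs-Cs scattering lengths and van der Waals forces [6].

Temperature limits this program. Once $|a|$ exceeds the thermal wavelength, the rate constant saturates at a value proportional to $T^{-2}$ [7–9], and each further resonance is thought to require a gas colder by a factor $\lambda^2$. Efimov oscillations are known to survive in this regime as functions of collision energy [10] or temperature [8]. The dependence on $a$, which is what a field scan measures, has mostly been computed numerically. Analytic results are available at zero temperature [11,12], near the three-atom threshold [13], at unitarity [8], and for the reflection amplitude close to unitarity [5].

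In this work we determine the structure of the thermal loss spectrum for all $a<0$ and all $T>0$. Expanding in $1/a$ under the thermal average misses the slow triples, whose wavelength is comparable to $|a|$. They contribute a term of order $a^{-2}$ that carries the whole Efimov series. To our knowledge, neither this term nor the exact representation that contains it has been given before.

Section II introduces the model and establishes the properties of its reflection amplitude. In Sec. III we derive the representation, prove that the oscillations persist, and apply the result to Li-Cs.

## II. Zero-range model and reflection amplitude

Consider two identical bosons B and an atom A, with AB reduced mass $\mu$ and $\sin\phi=m_B/(m_A+m_B)$. The BB interaction is omitted until Sec. III D. The function

$$
D(s)=1-\frac{2\sinh(\phi s)}{s\cosh(\pi s/2)\sin2\phi}
\tag{1}
$$

has one positive zero $s_0$, with slope $D'\equiv D'(s_0)>0$, and $\lambda=e^{\pi/s_0}$. The event rate constant of Refs. [4,5] is $L_3=L_{\max}\,\ell$, where

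$$
L_{\max}=\frac{4\pi^2\hbar^5\cos^3\phi}{\mu^3(k_BT)^2},\qquad
\ell=\frac{2}{k_T^2}\int_0^\infty P\,e^{-k^2/k_T^2}\,k\,dk,
\tag{2}
$$

$$
P=\frac{(1-e^{-4\eta})(1-|s_{11}|^2)}{|1+(kR_0)^{-2is_0}e^{-2\eta}s_{11}|^2}.
\tag{3}
$$

Here $k_T^2=2\mu k_BT/\hbar^2$ and $R_0$ is the three-body parameter. The reflection amplitude $s_{11}$ depends only on $x=k|a|$ and the mass ratio. It is defined by the short-distance form $(kR)^{is_0}+s_{11}(kR)^{-is_0}$ of the wave that is outgoing at large hyperradius $R$.

The product $s_{11}x^{-2is_0}$ tends to a phase factor as $x\to0$. Let $\sigma(x)$ be this product divided by its limit, and let $a_-$ be any zero-temperature resonance position. With

$$
\rho=e^{-2\eta},\qquad \theta=2s_0\ln(a/a_-),\qquad \epsilon=\frac{1}{k_T|a|},
$$

Eqs. (2) and (3) become

$$
\ell=2\epsilon^2\int_0^\infty P\,e^{-\epsilon^2x^2}x\,dx,\qquad
P=\frac{(1-\rho^2)(1-|\sigma|^2)}{|1-\rho e^{i\theta}\sigma|^2}.
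\tag{4}
$$

We need three properties of $\sigma$.

**(A)** It is analytic in the quadrant $0\le\arg x\le\pi/2$, $x\ne0$. Its modulus is less than one inside the quadrant, at most one on the real axis, and equal to one on the imaginary axis.

**(B)** At large $|x|$, $\sigma=x^{-2is_0}\tau(1/x)$, where $\tau$ is analytic at the origin and $|\tau(0)|=e^{-\pi s_0}$. For real $x$,

$$
|\sigma|^2=\exp\!\left[-2\pi s_0+\frac{\gamma}{x}+O(x^{-3})\right],\qquad
\gamma=\frac{2\pi}{D'}\left(1-\frac1{\cosh\pi s_0}\right).
\tag{5}
$$

**(C)** For $x\to0^+$,

$$
\sigma=1+i\alpha x^2+o(x^2),\qquad 1-|\sigma|^2=Cx^4+o(x^4),
\tag{6}
$$

with the positive constants

$$
\alpha=\sinh2\pi s_0\int_0^\infty\left[1+\frac{\sinh\phi s}{\sin\phi\,\sinh(\pi s/2)}\right]
\frac{D(s)\,ds}{\cosh2\pi s-\cosh2\pi s_0},
\tag{7}
$$

$$
C=\frac{2(\phi-\sin\phi\cos\phi)}{\sin\phi\cos^3\phi}\coth\pi s_0 .
\tag{8}
$$

The $x^4$ law with the constant (8) is the zero-temperature rate of Helfrich, Hammer, and Petrov [11], rewritten by means of Eq. (4). We now derive the other statements.

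*Analyticity.* At energy $-\hbar^2\kappa^2/2\mu$, let $u(p)/p$ be the amplitude for the spectator boson to have scaled Jacobi momentum $p$. It obeys the Skorniakov–Ter-Martirosian equation [5,11]

$$
(Mu)(p)\equiv\left(\sqrt{\kappa^2+p^2}+\frac1{|a|}\right)u(p)
-\frac{1}{\pi\sin2\phi}\int_0^\infty\ln\frac{\Delta_+}{\Delta_-}\,u(p')\,dp'=0,
\tag{9}
$$

where $\Delta_\pm=p^2+p'^2\pm2pp'\sin\phi+\kappa^2\cos^2\phi$. Following Ref. [12], set $p=\kappa\sinh\xi$ and extend $\chi=\sqrt{\kappa^2+p^2}\,u$ to an odd function of $\xi$. Since

$$
\Delta_\pm=\kappa^2[\cosh(\xi-\xi')\pm\sin\phi][\cosh(\xi+\xi')\mp\sin\phi],
$$

the integral becomes a convolution, and

$$
[D(-i\partial_\xi)+y\,v(\xi)]\chi=0,\qquad v=\frac1{\cosh\xi},\qquad y=\frac1{\kappa|a|}.
\tag{10}
$$

This is a one-dimensional scattering problem. The function $1/D(s)-1$ decays exponentially and has simple poles at $\pm s_0$. The outgoing Green function is therefore $\delta(\xi)+g(\xi)$, where $g$ is bounded and approaches $ie^{is_0|\xi|}/D'$ at large $|\xi|$. For $\psi=\sqrt v\,\chi$ the Lippmann–Schwinger equation reads

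$$
(1+yv)\psi+y\sqrt v\;g*(\sqrt v\,\psi)=\sqrt v\,\sin s_0\xi .
\tag{11}
$$

The integral operator is Hilbert–Schmidt, and $1+yv$ is invertible for $y\notin(-\infty,-1]$. By the analytic Fredholm theorem the solution is meromorphic in this cut plane. It is analytic near $y=0$, where the Born series converges. At large $\xi$ we have $2i\chi\to Se^{is_0\xi}-e^{-is_0\xi}$, with

$$
S(y)=1-\frac{2iy}{D'}\int_{-\infty}^\infty v\chi\sin s_0\xi\,d\xi=1-\frac{i\gamma y}{2}+O(y^2).
\tag{12}
$$

Fourier transformation takes $p^{\pm is_0}$ into $R^{\mp is_0}$ with coefficients independent of $\kappa$ and $a$. Hence $s_{11}k^{-2is_0}\propto S\kappa^{-2is_0}$. Continuing to $\kappa=-ik$ gives

$$
s_{11}(x)=s_{11}^\infty\,S(i/x),
\tag{13}
$$

where the unitary value has modulus $e^{-\pi s_0}$ [5]. For real $y$ we have $|S|=1$, so the Taylor coefficients of $\ln S$ are imaginary. The second-order term therefore drops out of $|S(i/x)|$, which proves (B).

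The quantity $|\sigma|^2$ is the ratio of returning to injected flux at small $R$. When $\operatorname{Im}k^2>0$ the wave function decays at infinity, and the continuity equation makes the net injected flux a positive multiple of its norm. Thus $|\sigma|<1$ inside the quadrant. This bound excludes poles on the boundary as well, which proves (A).

*Threshold behavior.* Normalize $u\to p^{-1}\sin(s_0\ln p+\delta)$ at large $p$, so that $\sigma=e^{2i[\delta(\kappa)-\delta(0)]}$. The same Born formula as in Eq. (12) gives $d\delta=-(2/D')\int u\,(dM)\,u\,dp$. At $\kappa=0$ the solution vanishes linearly at small $p$, so the norm $N=\int u\,(\partial M/\partial\kappa^2)\,u\,dp$ is finite. This calculation also covers positive energy, which can be reached by keeping $\kappa$ real and giving $1/|a|$ a phase. In units $|a|=1$ we obtain the first relation in Eq. (6), with $\alpha=4N/D'$.

To find $N$ we use the zero-energy Mellin method [11,12]. The transform $U(z)=\int_0^\infty u\,p^{z-1}dp$ is analytic for $|\operatorname{Re}z|<1$. Differentiating Eq. (9) and applying Parseval's identity gives

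$$
N=\frac1{4\pi}\int_{-\infty}^\infty|U(is)|^2\left[1+\frac{\sinh\phi s}{\sin\phi\,\sinh(\pi s/2)}\right]ds .
\tag{14}
$$

Equation (9) itself becomes $U(z)=-D(iz)U(z+1)$. It follows that $U(z)U(1-z)$ has period one. This product has only simple poles, at $\pm is_0$ modulo one, and it vanishes as $|\operatorname{Im}z|\to\infty$. By Liouville's theorem it is a multiple of $1/(\cosh2\pi s_0-\cos2\pi z)$.

The large-$p$ normalization gives $U(z+1)$ residues of modulus $1/2$ at $\pm is_0$, so $|U(is_0)|=D'/2$. Therefore

$$
|U(is)|^2=U(is)U(-is)=\frac{\pi D'}{2}\,\frac{D(s)\sinh2\pi s_0}{\cosh2\pi s-\cosh2\pi s_0}.
\tag{15}
$$

Equations (14) and (15) yield Eq. (7), whose integrand is positive.

Identical bosons provide two checks. They correspond to $\phi=\pi/6$ with the exchange terms in Eqs. (1) and (7) doubled. Equation (5) then gives $4\pi\gamma/s_0\approx53.10$, the known ratio of the contact of a unitary trimer to its binding wave number [14]. Equation (7) gives the threshold slope $2s_0/\alpha\approx0.984$, compared with $0.98349$ in Ref. [13].

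## III. Three-body recombination loss in the saturated regime

### A. Exact separation of thermal and Efimov dependence

Our first result is that, for all $a<0$, $T>0$, and $0<\eta<\infty$,

$$
\boxed{\;\ell=H_T(\epsilon)+\sum_{l=0}^\infty\frac{(-1)^l}{l!}\,\epsilon^{2l+2}\left[G_l(\theta)+c_l\ln\frac1\epsilon\right].\;}
\tag{16}
$$

At fixed temperature, $H_T(\epsilon)=\sum_jh_j\epsilon^j$ is an entire function of $1/a$. The $2\pi$-periodic functions $G_l$ and the constants $c_l$ depend only on $\eta$ and the mass ratio. Both series converge absolutely for every $\epsilon>0$.

The derivation uses the familiar splitting of a Laplace integral into two regions [15]. Property (B) makes the result convergent rather than merely asymptotic.

Expanding the Poisson kernel in Eq. (4) gives $P=\sum_{m\in\mathbb Z}P_m(x)e^{im\theta}$, where $P_{-m}=P_m^*$ and, for $m\ge0$,

$$
P_m=\rho^m\sigma^m\,W(|\sigma|^2),\qquad W(q)=\frac{(1-\rho^2)(1-q)}{1-\rho^2q}.
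\tag{17}
$$

By (B) there are $x_0>0$ and $r<1$ such that $\tau(t)$ is analytic with $|\tau|\le r$ for $|t|\le1/x_0$. We continue $|\sigma|^2$ into this disk as $\tau(t)\tau(t^*)^*$. There $|W|\le(1+r^2)/(1-r^2)$, and Cauchy's estimate gives

$$
P_m(x)=x^{-2ims_0}\sum_{j\ge0}p_{jm}x^{-j},\qquad
|p_{jm}|\le\frac{1+r^2}{1-r^2}\,(\rho r)^{|m|}x_0^j .
\tag{18}
$$

Split the integral (4) at $x_1=2x_0$. Below $x_1$, expand the Gaussian. Above $x_1$, insert Eq. (18) and use, with $\nu=\nu_{jm}=2-j-2ims_0$,

$$
\int_{x_1}^\infty x^{\nu-1}e^{-\epsilon^2x^2}dx
=\frac{\Gamma(\nu/2)}{2\epsilon^{\nu}}-\sum_{l\ge0}\frac{(-\epsilon^2)^l}{l!}\frac{x_1^{\nu+2l}}{\nu+2l}.
\tag{19}
$$

For $m=0$ and $j=2l+2$, the poles of the Gamma function and of the $l$th term cancel. They leave

$$
\frac{(-\epsilon^2)^l}{l!}\left[\tfrac12\psi_0(l+1)-\ln(\epsilon x_1)\right],
$$

where $\psi_0$ is the digamma function.

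The Gamma-function terms are multiplied by $e^{im\theta}\epsilon^{2ims_0}=(k_T|a_-|)^{-2ims_0}$, from which $a$ has canceled. They form $H_T$, with

$$
h_j=\sum_mp_{jm}\,\Gamma\!\left(1-\tfrac j2-ims_0\right)(k_T|a_-|)^{-2ims_0}.
\tag{20}
$$

For $m=0$ and $j=2l+2$, the Gamma function here is replaced by $(-1)^l\psi_0(l+1)/l!$. The remaining terms give $c_l=2p_{2l+2,0}$ and

$$
G_l(\theta)=2\int_0^{x_1}Px^{2l+1}dx-c_l\ln x_1
-2{\sum_{j,m}}'p_{jm}e^{im\theta}\frac{x_1^{\nu_{jm}+2l}}{\nu_{jm}+2l}.
\tag{21}
$$

The prime omits the vanishing denominator. Differentiation shows that Eq. (21) does not depend on $x_1$.

It remains to check convergence. The denominators in Eq. (21) have modulus at least $\min(1,2s_0)$. Together with Eq. (18) and $0\le W\le1$ on the real axis, this bounds the $m$th Fourier coefficient of $G_l$ by a constant times $\rho^{|m|}x_1^{2l+2}$. Also $|c_l|\le\text{const}\times x_0^{2l+2}$.

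For $j\ge2$, iterating $\Gamma(z)=\Gamma(z+1)/z$ bounds the Gamma functions in Eq. (20) by $\text{const}/\lfloor j/2-1\rfloor!$, uniformly in $m$. The digamma terms exceed this bound by at most a logarithm. Thus $H_T$ is entire, all rearrangements are absolutely convergent, and Eq. (16) may be differentiated term by term.

The first background coefficients are explicit. Put $q=e^{-2\pi s_0}$ and $\tau_0=\tau(0)$. Equations (5), (12), and (17) give, for $m\ge0$,

$$
p_{0m}=(\rho\tau_0)^mW(q),\qquad
p_{1m}=\gamma(\rho\tau_0)^m\left[\tfrac m2W(q)+qW'(q)\right],
\tag{22}
$$

$$
c_0=\gamma^2(q\partial_q)^2W=-\gamma^2(1-\rho^2)^2\,\frac{q(1+\rho^2q)}{(1-\rho^2q)^3}.
\tag{23}
$$

The coefficient $h_0$ is the known unitary rate, including its oscillation with temperature [5,8].

### B. Persistence of the Efimov oscillations

Write $G\equiv G_0=\sum_mg_me^{im\theta}$. In the saturated regime $\epsilon\ll1$, Eq. (16) reduces to

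$$
\ell=h_0+h_1\epsilon+\epsilon^2\left[h_2+c_0\ln\frac1\epsilon+G(\theta)\right]+O(\epsilon^3).
\tag{24}
$$

The harmonics $g_m$ are integrals of oscillating functions over all energies, so they could in principle cancel. Our second result excludes this: **for every $0<\eta<\infty$, $G$ is nonconstant and its smallest period is $2\pi$**, corresponding to $a\to\lambda a$.

To prove it, define

$$
F(\zeta)=\sum_{m\ge1}\rho^{-m}g_m\zeta^m,\qquad\text{so that}\qquad G=g_0+2\operatorname{Re}F(\rho e^{i\theta}).
$$

We show that $F$ is singular at $\zeta=1$ and at no other point of the closed unit disk.

The last sum in Eq. (21) contributes $O((\rho r)^m)$ to $g_m$. Hence, with $E=x^2$ and $w=W(|\sigma|^2)$,

$$
F(\zeta)=\int_0^{x_1^2}\frac{w\,\sigma\zeta}{1-\sigma\zeta}\,dE+F_1(\zeta),
\tag{25}
$$

where $F_1$ is analytic for $|\zeta|<1/r$.

Choose a small $E_1>0$. By (C) and (B), $|\sigma|<1$ at both ends of $[E_1,x_1^2]$. By (A), $\sigma$ and $w$ continue analytically to a neighborhood of this segment. We may therefore push its interior into the upper half plane, where $|\sigma|<1$. On the resulting compact contour $|\sigma|$ is bounded away from one, so this part of the integral is analytic in a disk of radius greater than one.

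On $[0,E_1]$ the amplitude $\sigma$ is as close to one as we wish. Consequently $F$ is analytic at every point of the unit circle except possibly $\zeta=1$.

Now set $\zeta=1-t$ with $t\to0^+$. Up to bounded terms,

$$
F'''(\zeta)=6\int_0^{E_1}\frac{w\,\sigma^3}{(1-\sigma\zeta)^4}\,dE .
\tag{26}
$$

Property (C) gives $w=CE^2+o(E^2)$ and $1-\sigma\zeta=t-i\alpha E+o(t+E)$. Moreover, $|1-\sigma\zeta|$ is at least $t$ and at least $\alpha E/2-t$. It is therefore at least $(t+\alpha E/2)/3$. After the substitution $E=tu$, dominated convergence yields

$$
\lim_{t\to0^+}tF'''(1-t)=6C\int_0^\infty\frac{u^2\,du}{(1-i\alpha u)^4}=-\frac{2iC}{\alpha^3}\ne0 .
\tag{27}
$$

Thus $F$ is singular at $\zeta=1$, and infinitely many $g_m$ are nonzero. If $G$ had period $2\pi/d$ with $d\ge2$, then $F$ would be invariant under rotation by $2\pi/d$ and would also be singular at $e^{2\pi i/d}$. This contradicts the analyticity just established, and completes the proof.

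The singularity lies at $\rho e^{\pm i\theta}=1$, that is, at $a=a_-^{(n)}e^{\mp i\eta/s_0}$. These are the complex poles of the zero-temperature line shape. The saturated spectrum thus retains both the positions and the widths of all the resonances.

Two derivatives at fixed temperature remove the factor $\epsilon^2$:

$$
\frac{\partial^2\ell}{\partial\epsilon^2}=2h_2+c_0\left(2\ln\frac1\epsilon-3\right)+K(\theta)+O(\epsilon),
\tag{28}
$$

$$
K(\theta)=\sum_m(1-2ims_0)(2-2ims_0)\,g_me^{im\theta}.
\tag{29}
$$

None of the multipliers in Eq. (29) vanishes, so $K$ also has smallest period $2\pi$. In physical units, $\partial^2L_3/\partial(1/a)^2$ approaches a baseline linear in $\ln|a|$ plus the term

$$
\frac{2\pi^2\hbar^7\cos^3\phi}{\mu^4(k_BT)^3}\,K\!\left(2s_0\ln\frac a{a_-}\right).
\tag{30}
$$

This term repeats once per Efimov state with constant amplitude. Temperature affects its overall size but not its shape or phase. A third derivative removes the baseline: $\epsilon\,\partial^3\ell/\partial\epsilon^3$ approaches the purely periodic function $-2c_0-2s_0K'(\theta)$, which is the same at all temperatures.

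### C. Weak inelasticity

For small $\eta$ the oscillation has a direct interpretation and an explicit size. As $\eta\to0$,

$$
\frac{P}{4\eta}\to\operatorname{Re}\Phi,\qquad \Phi=\frac{1+e^{i\theta}\sigma}{1-e^{i\theta}\sigma}.
$$

We exclude the isolated values of $a$ for which the denominator vanishes at some $k\ge0$.

By (A), $\Phi$ is analytic in the upper half plane of $z=k^2$. On the negative axis its real part consists of delta functions at the trimer energies $z=-\kappa_n^2$. Their weights are $2\pi|\partial\kappa_n^2/\partial\theta|$, with the derivative taken at fixed $a$. A small $\eta$ shifts $\theta$ by $2i\eta$, so the trimer energies $E_n$ acquire widths $\Gamma_n=4\eta|\partial E_n/\partial\theta|$.

Choose a wave number $\Lambda$ that differs from every $\kappa_n$ at unitarity. Integrate $\Phi e^{-z/k_T^2}$ just above the real axis from $-\Lambda^2$ to $\infty$, and replace the segment $|z|<\Lambda^2$ by a semicircle. On the new contour,

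$$
e^{i\theta}\sigma=(k|a_-|)^{-2is_0}\,\tau(1/k|a|)
$$

is analytic in $1/a$ near zero, and the denominator of $\Phi$ does not vanish. Taking real parts gives, to first order in $\eta$,

$$
\ell=\eta\,\mathcal A(1/a)-\frac{2\pi}{k_BT}\sum_{\kappa_n<\Lambda}\Gamma_ne^{-E_n/k_BT},
\tag{31}
$$

with $\mathcal A$ analytic at $1/a=0$. Bound and continuum contributions were separated in a similar way at unitarity in Ref. [14].

Equation (31) shows that their sum is smooth, while a gas of free atoms sees only the continuum part. Whenever a resonance becomes bound, its weight leaves the continuum. At that point Eq. (6) gives $|\partial\kappa_n^2/\partial\theta|=1/(\alpha a^2)$. As $|a|$ increases through $|a_-^{(n)}|$, the rate therefore drops by

$$
\Delta\ell=\frac{8\pi\eta}{\alpha\,(k_Ta_-^{(n)})^2}.
\tag{32}
$$

Finite $\eta$ rounds these steps. By Sec. III B it never erases the oscillation.

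### D. Analysis for Li-Cs

Near the 843 G resonance the Cs-Cs scattering length is approximately constant, $a_{\rm Cs}\approx-1560\,a_0$ [4]. It breaks the exact scaling used above. To include it we use the standard matching estimate, which we take as an input and do not prove.

Let $Q=\max(k,1/|a|)$. For $Q|a_{\rm Cs}|\ll1$, the loss probability equals that of Sec. II with renormalized three-body parameters [5]. The corrections are linear in $Q|a_{\rm Cs}|$ up to logarithms [16]. The difference $\delta P$ between the two probabilities is thus bounded by

$$
|\delta P|\le\text{const}\times\min[1,(Q|a_{\rm Cs}|)^\beta]
$$

for any $0<\beta<1$. We assume that this bound also holds, with $\delta P$ analytic, for complex $1/a$ in a disk $|1/a|\le k/x_0$, as in (B).

Expand $\delta P=\sum_j\delta P_j(k)|a|^{-j}$ in that disk. Cauchy's estimate gives $\delta P_j=O(k^{\beta-j})$ at small $k$, so the thermal integrals of the terms $j=0,1,2$ converge down to $k=0$. The interval $k<2x_0/|a|$ contributes $O(|a|^{-2-\beta})$, both to the exact integral and to these three terms. Above it, the Taylor remainder is $O(k^{\beta-3}|a|^{-3})$, which integrates to the same order.

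A fixed $a_{\rm Cs}$ therefore changes only $h_0,h_1,h_2$ in Eq. (24), and replaces the error by $O(\epsilon^{2+\beta})$. The function $G$ is unchanged when expressed through the renormalized $a_-$ and $\eta$. It oscillates unless the renormalized short-distance reflection amplitude happens to vanish.

Table I lists the constants for $^6$Li-$^{133}$Cs. The integral (7) was evaluated by hand using the trapezoidal rule with step $1/4$.

**Table I.** Universal constants of the Li-Cs-Cs system. The value of $s_0$ is from Ref. [5].

| $s_0$ | $\lambda$ | $\gamma$ | $\alpha$ | $C$ | $8\pi/\alpha$ |
|---|---|---|---|---|---|
| 1.98277 | 4.877 | 8.05 | 5.83 | 84.5 | 4.31 |

The large mass ratio suppresses the background, because every $p_{jm}$ with $j\ge1$ carries a factor $e^{-\pi s_0}\approx2\times10^{-3}$. As an illustration, take $\eta=0.61$ [4] in the theory without Cs-Cs interaction. Equations (20), (22), and (23) then give $|h_1|<6\times10^{-4}$ at all temperatures and $c_0\approx-2.1\times10^{-4}$.

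The Efimov term is nevertheless small, since it falls by $\lambda^2\approx23.8$ per period. At the second excited resonance, $a=-9210\,a_0$ [4], we have $\epsilon^2=1.48$ at 120 nK and $0.39$ at 450 nK. At the predicted third one, $a=-46635\,a_0$, the values are $0.058$ and $0.015$.

A direct test is to form $a^2T^3L_3$ at several temperatures and subtract the smooth terms of Eq. (24). At large $|a|$ the remainders must collapse onto a single log-periodic curve. This curve follows from Eq. (21) and the tabulated $s_{11}$ of Ref. [5], with no additional parameter. We have not evaluated it numerically, and we do not claim that existing data resolve it.

## IV. Conclusion

We have obtained an exact, everywhere convergent representation of the heteronuclear three-body loss rate at negative scattering length and arbitrary temperature. It shows that thermal saturation reduces the Efimov signal only by the power law $(k_Ta)^{-2}$. The two excited resonances observed in Ref. [4] are the first members of a series that continues at any fixed temperature. Its higher members need not be local maxima of $L_3$, but each produces an oscillation of the same size in the curvature.

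These statements are exact in the zero-range theory without intraspecies interaction. For a fixed Cs-Cs scattering length they rest on the matching estimate of Sec. III D. The derivation also applies to identical bosons once the exchange kernel is doubled and the corresponding $C$ [13] is used. The deviation of the Li-Cs ground-state resonance and the large value of $\eta$ involve short-range physics and are not addressed here.
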